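# A short self-contained proof of the entropy bound for $L_p$-balls of convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guntuboyina proved that the convex functions in the unit ball of $L_p([0,1]^d)$ have $\varepsilon$-entropy of order $\varepsilon^{-d/2}$ in $L_q$ whenever $1\le q<p\le\infty$. We give a short proof that uses no earlier entropy estimate, not even Bronshtein's theorem. Locally, we encode a convex function by rounding its Moreau envelope on a grid. The second differences of this code take only four values, so the codes are easy to count. A geometric series over dyadic boxes then gives the global bound.

## 1. Introduction

Let $I\subset\mathbb R^d$ be a box, that is, a product of nondegenerate compact intervals, and let $|I|$ be its volume. Write $\mathcal C_p(I,B)$ for the set of convex functions $f:I\to\mathbb R$ with $\|f\|_{L_p(I)}\le B$. Write $M(\mathcal C,\varepsilon;L_q)$ for the least number of closed $L_q$-balls of radius $\varepsilon$ that cover $\mathcal C$. We prove the main theorem of [8] in full.

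**Theorem 1** (Guntuboyina [8, Theorem 2.4]). *Let $d\ge1$ and $1\le q<p\le\infty$. There are constants $c_1,c_2,\varepsilon_0>0$, depending only on $d,p,q$, with the following property. For every box $I$ and every $B>0$, with $R=B|I|^{1/q-1/p}$,*

$$
\log M(\mathcal C_p(I,B),\varepsilon;L_q(I))\le c_1(R/\varepsilon)^{d/2}\qquad\text{for all }\varepsilon>0,
$$

$$
\log M(\mathcal C_p(I,B),\varepsilon;L_q(I))\ge c_2(R/\varepsilon)^{d/2}\qquad\text{for }0<\varepsilon\le\varepsilon_0R.
$$

### Previous results and proofs

Bronshtein [1], improving on Dudley [4], found the order of the entropy of convex bodies in the Hausdorff metric. By passing to epigraphs, he obtained the order $\varepsilon^{-d/2}$ for uniformly bounded, uniformly Lipschitz convex functions in the supremum norm.

For $L_q$ metrics, the Lipschitz assumption was removed by Gao [6] and Dryanov [3] when $d=1$, and by Guntuboyina and Sen [9] for all $d$. This is the case $p=\infty$ of Theorem 1. Guntuboyina [8] treated finite $p$. Gao and Wellner [7] extended the theorem to polytopes and gave bounds for general convex domains. Doss [2] bounded the bracketing entropy of bounded convex functions on polytopes.

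I know of two earlier proofs of the upper bound in Theorem 1. Both quote Bronshtein's theorem on convex bodies, for which see [5, §8.4], and both transfer it to Lipschitz functions.

* The proof in [8] builds on [9], where the Lipschitz constraints are removed by induction on the coordinates, using a doubly exponential partition. It then adds a pointwise estimate in polar coordinates, a truncation at the boundary, and a second doubly exponential partition with optimized accuracies.
* The proof in [7] normalizes the domain and pares off a boundary layer. It cuts that layer into smaller polytopes, rescales them, and iterates.

### What is new

The contribution is the proof. It simplifies the earlier ones in three places.

1. One elementary lemma takes us directly from an integral constraint to a uniform approximation in the interior. It replaces Bronshtein's theorem, the passage to epigraphs, and the separate pointwise estimates.
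2. The lemma is summed over one fixed partition, which does not depend on $\varepsilon$, $p$ or $q$. There is no induction, recursion or separate boundary estimate. The case $p=\infty$ is proved along with the others.
3. The lower bound is a comparison of two volumes, with no Varshamov–Gilbert lemma.

Beyond calculus, we use Hölder's inequality, the volume of the $\ell_1$-ball, and two basic facts about convex functions. The first is that subgradients exist at interior points. The second is that minimizing a jointly convex function over one variable, ranging in a convex set, leaves a convex function of the other.

Several ingredients are classical. The envelope is Moreau's [12], and the parametrization by $x+s$, with $s$ a subgradient at $x$, is Minty's [11]. Their use here is a functional analogue of the device in [1, 4] of viewing a convex body from a positive distance. Counting rounded values by predicting each from its neighbours goes back to Kolmogorov and Tikhomirov [10]. Our boxes form a product Whitney decomposition, and such dyadic boxes are used in [8] for the endpoint $q=p$. The lower bound perturbs a quadratic, as in [9].

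### Normalization

Let $T$ be an affine bijection from $[0,1]^d$ onto $I$. The map $f\mapsto B^{-1}|I|^{1/p}f\circ T$ takes $\mathcal C_p(I,B)$ onto
$$\mathcal C:=\mathcal C_p([0,1]^d,1)$$
and divides all $L_q$ distances by $R$. It therefore suffices to prove Theorem 1 for $\mathcal C$, where $R=1$.

For a vector $x$, we write $|x|$ for its Euclidean norm. The standard basis is $e_1,\dots,e_d$.

## 2. The local lemma

Let $K=[-1,1]^d$, and let $\mathcal F$ be the set of convex functions $f:3K\to\mathbb R$ with $\int_{3K}|f|\le1$.

**Lemma 2.** *There is a constant $A=A(d)$ such that, for every $\delta>0$, the set $\mathcal F$ can be partitioned into at most $\exp(A\delta^{-d/2})$ classes, with $|f-g|\le\delta$ on $K$ whenever $f$ and $g$ are in the same class.*

**Proof.** *Step 1: bounds on values and slopes.* Let $f\in\mathcal F$. For $x\in2K$ and $u\in\frac12K$, convexity gives
$$
2f(x+u)-f(x+2u)\le f(x)\le\tfrac12f(x+u)+\tfrac12f(x-u).
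$$
Integrate over $u\in\frac12K$, a cube of volume $1$. The integrals of $|f(x\pm u)|$ and $|f(x+2u)|$ are each at most $1$, so
$$
-3\le f\le1\quad\text{on }2K. \tag{1}
$$
If $s$ is a subgradient of $f$ at $x\in K$, then $\pm s_i\le f(x\pm e_i)-f(x)\le4$. Hence
$$
x+s\in5K. \tag{2}
$$

*Step 2: the code.* If $\delta\ge4$, one class suffices by (1). So assume $\delta<4$, and put
$$
n=\big\lceil\sqrt{2d/\delta}\,\big\rceil\le(\sqrt{2d}+2)\,\delta^{-1/2},
\qquad Z=5K\cap\tfrac1n\mathbb Z^d .
$$
Define the Moreau envelope
$$
E_f(z)=\inf_{y\in K}\Big(f(y)+\tfrac12|y-z|^2\Big),\qquad z\in\mathbb R^d .
$$
The *code* of $f$ is the array of integers $a_f(z)=\lfloor n^2E_f(z)\rfloor$, $z\in Z$. Put two functions in the same class when they have the same code.

*Step 3: functions with the same code are close.* Suppose $a_f=a_g$. Fix $x\in K$ and a subgradient $s$ of $f$ at $x$. By (2), there is $z\in Z$ such that $r=x+s-z$ satisfies $|r|^2\le d/n^2$. For every $y=x+w\in K$ we have $f(y)\ge f(x)+s\cdot w$, and so
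$$
\begin{aligned}
f(y)+\tfrac12|y-z|^2
&\ge f(x)+\tfrac12|x-z|^2+r\cdot w+\tfrac12|w|^2\\
&\ge f(x)+\tfrac12|x-z|^2-\tfrac12|r|^2 .
\end{aligned}
$$
The last expression is thus a lower bound for $E_f(z)$. On the other hand, $E_g(z)\le g(x)+\frac12|x-z|^2$ by definition. Subtracting gives
$$
f(x)-g(x)\le E_f(z)-E_g(z)+\tfrac12|r|^2\le\frac1{n^2}+\frac d{2n^2}\le\delta .
$$
Exchanging $f$ and $g$ shows that $|f-g|\le\delta$ on $K$.

*Step 4: there are few codes.* The function $E_f$ is convex, because $f(y)+\frac12|y-z|^2$ is jointly convex in $(y,z)$. The function $E_f(z)-\frac12|z|^2$ is concave, because it is an infimum of affine functions of $z$. With $v=e_1/n$, these two facts give
$$
0\le E_f(z+v)-2E_f(z)+E_f(z-v)\le n^{-2}.
$$
Rounding down to integers changes a second difference by less than $2$. Therefore, whenever $z\pm v\in Z$,
$$
a_f(z+v)-2a_f(z)+a_f(z-v)\in\{-1,0,1,2\}. \tag{3}
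$$

The grid $Z$ consists of $(10n+1)^{d-1}$ rows parallel to $e_1$, each with $10n+1$ points. By (1) and the choice $y=0$, we have $-3\le E_f\le1+25d/2$ on $5K$. So each of the first two entries in a row has at most $18dn^2$ possible values. By (3), each later entry has at most four possible values once the previous two are known. The logarithm of the number of codes is thus at most
$$
(10n+1)^{d-1}\Big(2\log(18dn^2)+(10n-1)\log4\Big)=O_d(n^d)=O_d(\delta^{-d/2}).\qquad\blacksquare
$$

## 3. Proof of the upper bound

The intervals
$$
[2^{-k},\,2^{1-k}]\quad\text{and}\quad[1-2^{1-k},\,1-2^{-k}],\qquad k\ge2,
$$
tile $(0,1)$. Their $d$-fold products $Q$ tile $(0,1)^d$. For each such box, the concentric box $3Q$ with three times the side lengths lies in $[0,1]^d$. Moreover,
$$
S(t):=\sum_Q|Q|^t=\Big(2\sum_{k\ge2}2^{-kt}\Big)^d<\infty\qquad\text{for every }t>0.
$$

Let $T_Q$ be the coordinatewise increasing affine map that takes $K$ onto $Q$. It takes $3K$ onto $3Q$. For $f\in\mathcal C$, Hölder's inequality gives
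$$
\int_{3K}|f\circ T_Q|=\frac{6^d}{|3Q|}\int_{3Q}|f|\le6^d|3Q|^{-1/p}\le6^d|Q|^{-1/p}.
$$
Hence $f_Q:=6^{-d}|Q|^{1/p}f\circ T_Q$ belongs to $\mathcal F$.

Given $\varepsilon>0$, set
$$
\gamma=\tfrac12\Big(\frac1q-\frac1p\Big)>0,\qquad \delta=6^{-d}S(q\gamma)^{-1/q}\,\varepsilon .
$$
For each $Q$, apply Lemma 2 with accuracy $\delta|Q|^{-\gamma}$, and let $N_Q$ be the number of classes. Call $f,g\in\mathcal C$ *equivalent* if, for every $Q$, the functions $f_Q$ and $g_Q$ lie in the same class of the partition chosen for $Q$.

We have
$$
\sum_Q\log N_Q\le A\,\delta^{-d/2}S(\gamma d/2)=c_1\varepsilon^{-d/2},
$$
where $c_1$ depends only on $d,p,q$. The $N_Q$ are positive integers, so all but finitely many equal $1$. The number of equivalence classes is at most $\prod_QN_Q\le\exp(c_1\varepsilon^{-d/2})$.

If $f$ and $g$ are equivalent, then
$$
|f-g|\le6^d\delta\,|Q|^{-1/p-\gamma}=6^d\delta\,|Q|^{\gamma-1/q}\quad\text{on each }Q. \tag{4}
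$$
Consequently
$$
\|f-g\|_q^q\le(6^d\delta)^q\,S(q\gamma)=\varepsilon^q .
$$
Choosing one function from each equivalence class gives an $\varepsilon$-cover of $\mathcal C$. $\blacksquare$

## 4. Proof of the lower bound

Fix a nonzero $C^2$ function $\varphi:\mathbb R^d\to[0,1]$ with compact support in $(0,1)^d$. After multiplying it by a small constant, we may assume that its Hessian has operator norm at most $2$ everywhere. Put
$$
b=\frac1{d+1}\int\varphi,\qquad \varepsilon_0=\frac b{4e}.
$$
Given $0<\varepsilon\le\varepsilon_0$, let $n=\lfloor\sqrt{\varepsilon_0/\varepsilon}\rfloor\ge1$ and $N=n^d$.

Divide $[0,1]^d$ into the $N$ cubes $D_j=(j+[0,1]^d)/n$, where $j\in\{0,\dots,n-1\}^d$. For $t=(t_j)\in[0,1]^N$, define
$$
f_t(x)=\frac1{d+1}\Big(|x|^2+n^{-2}\sum_jt_j\,\varphi(nx-j)\Big).
$$
The bumps have disjoint supports. So on $[0,1]^d$ the Hessian of $f_t$ is positive semidefinite and $0\le f_t\le1$. Thus $f_t\in\mathcal C$.

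The linear map $P:g\mapsto(\int_{D_j}g)_j\in\mathbb R^N$ satisfies $\|Pg\|_{\ell_1}\le\|g\|_1\le\|g\|_q$. It therefore sends any $L_q$-ball of radius $\varepsilon$ into an $\ell_1$-ball of radius $\varepsilon$, whose volume is
$$
(2\varepsilon)^N/N!\le(2e\varepsilon/N)^N .
$$
The points $Pf_t$ fill a cube of side $b/(n^2N)$. Comparing volumes,
$$
M(\mathcal C,\varepsilon;L_q)\ge\Big(\frac b{2e\varepsilon n^2}\Big)^N\ge2^N .
$$
Since $N\ge2^{-d}(\varepsilon_0/\varepsilon)^{d/2}$, the lower bound follows, with constants depending only on $d$. This completes the proof of Theorem 1. $\blacksquare$

## 5. Complements

Nothing in this section is needed for Theorem 1. It records what else the argument gives.

**Bracketing.** Put $W=6^d\delta\sum_Q|Q|^{\gamma-1/q}\mathbf 1_Q$ on $(0,1)^d$, and $W=+\infty$ on the boundary, which is a null set. Then $\|W\|_q=\varepsilon$. By (4), every $f$ equivalent to $g$ satisfies $g-W\le f\le g+W$. So $\mathcal C$ is covered by at most $\exp(c_1\varepsilon^{-d/2})$ brackets of $L_q$-width $2\varepsilon$. The upper bound in Theorem 1 therefore holds for bracketing entropy, for all $p>q$. The bracketing bounds in [2] and [7, Theorem 1.1] are stated for uniformly bounded functions.

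**The range $q\ge p$.** Here the covering numbers are infinite for small $\varepsilon$ [8, Theorem 2.5]. For completeness we recall the example from [8]. The functions $h_j(x)=2^{j/p}\max(0,1-2^jx_1)$, $j\ge1$, lie in $\mathcal C$. For $k>j$, on the slab $\frac12\le2^jx_1\le\frac34$ we have $h_k=0$ and $h_j\ge2^{j/p}/4$. Hence $\|h_j-h_k\|_q\ge\|h_j-h_k\|_p\ge1/16$.

The interior estimate for $q=p<\infty$ [8, Theorem 2.6] is the case $\gamma=0$ of our argument. For $0<\eta<\frac12$, the cube $J=[\eta,1-\eta]^d$ is covered by $m\le(2\log_2(1/\eta))^d$ of the boxes $Q$. Apply Lemma 2 on these boxes with a common accuracy $\delta$. This gives at most $\exp(Am\delta^{-d/2})$ classes, each of $L_p(J)$-diameter at most $6^d\delta m^{1/p}$. Taking $\delta=6^{-d}m^{-1/p}\varepsilon$ yields
$$
\log M(\mathcal C,\varepsilon;L_p(J))\le C(d,p)\,\varepsilon^{-d/2}\big(\log(1/\eta)\big)^{d(2p+d)/(2p)} .
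$$

## References

1. E. M. Bronshtein, ε-entropy of convex sets and functions, *Siberian Math. J.* 17 (1976), 393–398.
2. C. R. Doss, Bracketing numbers of convex and $m$-monotone functions on polytopes, *J. Approx. Theory* 256 (2020). arXiv:1506.00034.
3. D. Dryanov, Kolmogorov entropy for classes of convex functions, *Constr. Approx.* 30 (2009), 137–153.
4. R. M. Dudley, Metric entropy of some classes of sets with differentiable boundaries, *J. Approx. Theory* 10 (1974), 227–236.
5. R. M. Dudley, *Uniform Central Limit Theorems*, Cambridge University Press, 1999.
6. F. Gao, Entropy estimate for $k$-monotone functions via small ball probability of integrated Brownian motion, *Electron. Commun. Probab.* 13 (2008), 121–130.
7. F. Gao and J. A. Wellner, Entropy of convex functions on $\mathbb R^d$, *Constr. Approx.* 46 (2017), 565–592. arXiv:1502.01752.
8. A. Guntuboyina, Covering numbers of $L_p$-balls of convex functions and sets, *Constr. Approx.* 43 (2016), 135–151. arXiv:1403.6922.
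9. A. Guntuboyina and B. Sen, Covering numbers for convex functions, *IEEE Trans. Inform. Theory* 59 (2013), 1957–1965. arXiv:1204.0147.
10. A. N. Kolmogorov and V. M. Tikhomirov, ε-entropy and ε-capacity of sets in function spaces, *Uspekhi Mat. Nauk* 14, no. 2 (1959), 3–86.
11. G. J. Minty, Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.* 29 (1962), 341–346.
12. J.-J. Moreau, Proximité et dualité dans un espace hilbertien, *Bull. Soc. Math. France* 93 (1965), 273–299.

Theorem numbers in [7] and [8] refer to the arXiv versions.
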